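\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\scre}{\mathscr{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Plim}{\mathop{\bbP\text{-}\mathrm{lim}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Spectral Representation of Multivariate
Regularly Varying L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

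\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the spectral representation, due to Fuchs and Stelzer, of
centered L\'evy processes that are regularly varying with index in $(1,2]$. The truncated
spectral integral is evaluated exactly. It equals the L\'evy process plus an increment of
a moving average, and the characteristic exponent of this moving average is inversely
proportional to the cutoff frequency.

The same identity shows that the convergence is uniform in time and persists when the
Fej\'er weight is removed.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary: 60G51. Secondary: 60G57, 62M15.

\medskip
\noindent\emph{Keywords:} Fej\'er kernel, L\'evy process, multivariate regular variation,
random content, spectral representation

\section{Introduction}

Spectral representations of L\'evy processes make it possible to define continuous time
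ARMA (CARMA) processes in the frequency domain. For square-integrable driving processes
this was carried out in \cite{MS07} by means of random orthogonal measures. These are not
available when the variance is infinite, and for stable moving averages one works with
representations in the summability sense instead (see \cite{CH93}).

Fuchs and Stelzer \cite[Theorem 3.4]{FS} obtained such a representation for the L\'evy
process itself, assuming that it is centered and regularly varying with index
$\al\in(1,2]$. Their proof takes the existence and the regular variation of the spectral
noise from two theorems of Moser and Stelzer \cite{MS11}. It then needs a continuity
theorem for stochastic integrals, which is shown through the convergence of generating
triplets, and an approximation by step functions of controlled variation, which follows
\cite{CH93}. The limit is identified by Fourier inversion and Fej\'er's theorem in $L^p$.
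We know of no other proof.

The purpose of this note is to prove the whole theorem, including the regular variation of
the noise, by a shorter route. The main observation is that the spectral integral
$S_\la(t)$ with cutoff frequency $\la$ satisfies
\[
 S_\la(t)=L_t+R_\la(t)-R_\la(0),\qquad\text{where}\qquad
 \bbE\big[e^{i\langle z,R_\la(t)\rangle}\big]=e^{\Psi(z)/\la}
\]
and $\Psi$ depends on neither $t$ nor $\la$. Convergence is then evident, so Fourier
inversion and Fej\'er's theorem are not needed. The step function approximation is also
settled by an identity: its error is a mixture of indicators of short intervals. No result
of \cite{FS}, \cite{MS11} or \cite{CH93} is used. Besides textbook facts and the definition
of the stochastic integral, we quote only that an infinitely divisible law and its L\'evy
measure are regularly varying together \cite{HL06}, which is a preliminary in \cite{FS} too.

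Two ingredients are known, and are proved here to keep the argument complete. Continuity in
the integrand is deduced from a power bound on the characteristic exponent, as in Fageot,
Amini and Unser \cite{FAU14} (see \cite{FH21,RR89} for the general theory). The tails of the
noise are read off from its L\'evy measure by Potter's bounds and dominated convergence.
This is the standard method for L\'evy-driven moving averages (cf.\ \cite{F05,MS11}).

Section 2 fixes the notation and collects what is needed on regular variation. Section 3
contains the proof, followed by two consequences of the above identity.

\section{Preliminaries}

\subsection{Notation}

We write $a\wedge b$ for the minimum and $a^+$ for the positive part. The letter $C$ stands
for finite constants that may change from line to line. The space $\bbc^d$ is treated as
$\bbr^{2d}$, with Euclidean norm $\|\cdot\|$ and scalar product
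$\langle z,y\rangle=\mathrm{Re}(z^*y)$. Thus $\langle z,cy\rangle=\langle\ov cz,y\rangle$
for $c\in\bbc$. The Lebesgue spaces of complex functions on $\bbr$ are denoted by $L^p$ and
their norms by $\|\cdot\|_p$. For $f\in L^1$ we put
$\wh f(s):=(2\pi)^{-1/2}\int_\bbr e^{-is\mu}f(\mu)\,d\mu$. An interval $I$ of finite length
$|I|$ satisfies
\begin{equation}\label{interval}
 \big|\wh{\one_I}(s)\big|\le |I|\wedge\frac{2}{|s|},\qquad s\in\bbr.
\end{equation}

Throughout, $L=(L_t)_{t\in\bbr}$ is a two-sided L\'evy process in $\bbr^d$ with
$\bbE[L_1]=0$ and L\'evy measure $\nu$. Its increments extend to an independently scattered
random measure on the bounded Borel sets $B$, with
$\bbE[e^{i\langle z,L(B)\rangle}]=e^{|B|\psi(z)}$, where $|B|$ is the Lebesgue measure of
$B$. As the mean vanishes, the L\'evy-Khintchine formula reads
(cf.\ \cite[Example 25.12]{S99})
\begin{equation}\label{LK}
 \psi(z)=-q(z)+\int_{\bbr^d}\big(e^{i\langle z,x\rangle}-1-i\langle z,x\rangle\big)\,\nu(dx),
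 \qquad z\in\bbc^d,
\end{equation}
with a nonnegative quadratic form $q$ on $\bbr^{2d}$.

Integrals with respect to $L$ are those of Rajput and Rosi\'nski \cite{RR89}. For simple
functions, i.e.\ linear combinations of indicators of bounded Borel sets, they are defined by
linearity. A function $g$ is $L$-integrable if it is the a.e.\ limit of simple functions
$g_n$ such that $\int\one_Bg_n\,dL$ converges in probability for each Borel set $B$. The limit
for $B=\bbr$ is $\int g\,dL$. It does not depend on the sequence and is linear in $g$.

\subsection{Multivariate Regular Variation}

By a test function on $\bbr^m$ we mean a continuous function with values in $[0,1]$ that
vanishes near the origin.

\begin{Definition}[\textbf{Regular Variation}]\label{defRV}
Let $\al>0$, let $l$ be slowly varying and put $a(u):=u^\al l(u)$. Let $\kappa$ be a non-zero
measure on $\bbr^m\setminus\{0\}$ that is finite on sets bounded away from $0$. A measure
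$\rho$ belongs to $RV(\al,l,\kappa)$, and is called {\rm regularly varying} with index
$\al$, if
\[
 \lim_{u\to\infty}a(u)\int\phi(x/u)\,\rho(dx)=\int\phi\,d\kappa
\]
for all test functions $\phi$. For a random vector the term refers to its law, and for a
process to its finite dimensional laws (leaving aside $L_0=0$).
\end{Definition}

This agrees with the definition in \cite{FS,HL06}, which asks for vague convergence on
$[-\infty,\infty]^m\setminus\{0\}$ to a measure without mass at infinity. Indeed, a continuous
$[0,1]$-valued function with compact support in that space restricts to a test function.
Conversely, a test function extended by zero is bounded, compactly supported and
$\kappa$-a.e.\ continuous there.

\begin{Theorem}[\cite{HL06}, Proposition 3.1]\label{HL}
An infinitely divisible law on $\bbr^m$ belongs to $RV(\al,l,\kappa)$ precisely when its
L\'evy measure does.
\end{Theorem}

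We also need Potter's bounds \cite[Theorem 1.5.6]{BGT87}: for each $\eta>0$ one has
$l(u)/l(uv)\le2\max(v^\eta,v^{-\eta})$ as soon as $u$ and $uv$ are large enough. Suppose that
$\nu\in RV(\al,l,\kappa)$, $0<p<\al$ and $c>0$. Since $a(w)\,\nu(\|x\|>w)$ stays bounded as
$w\to\infty$, the choice $\eta=\al-p$ gives some $u_0$ with
\begin{equation}\label{potter}
 a(u)\,\nu(\|x\|>uv)\le C\,\frac{a(u)}{a(uv)}\le Cv^{-p},\qquad u\ge u_0,\ v\ge c.
\end{equation}
In particular $\nu(\|x\|>v)=O(v^{-p})$ as $v\to\infty$ for every $p<\al$, and therefore
\begin{equation}\label{moment}
 \int_{\{\|x\|>1\}}\|x\|^p\,\nu(dx)<\infty
\end{equation}
for every $p<\al$.

\section{Multivariate Regularly Varying L\'evy Processes}

We first prove the spectral representation and then take a closer look at the remainder that
appears in the proof.

\subsection{Spectral Representation}

The following notions are those of \cite[Section 3.1]{FS}. Let $\scre(\bbr)$ consist of the
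finite unions of bounded intervals $[a,b)$. Linear combinations of indicators of such sets
are called step functions.

\begin{Definition}[\textbf{Random Content and its Integral}]\label{defM}
A map $M$ from $\scre(\bbr)$ to the $\bbc^d$-valued random vectors is a {\rm regularly varying
random content} with index $\al$ if it is a.s.\ finitely additive and $M(A)$ is regularly
varying with index $\al$ for each $A\ne\emptyset$.

Step functions are integrated against $M$ by linearity. A function $f\in L^1$ is
{\rm $M$-integrable} if there are step functions $f_n$ with $\sup_n\|\wh{f_n}\|_\infty<\infty$
and $\|\wh{f_n}-\wh f\|_\delta\to0$ for some $\delta<\al$. In this case $\int f\,dM$ denotes
the limit in probability of $\int f_n\,dM$.
\end{Definition}

The empty set has to be left out because additivity forces $M(\emptyset)=0$. We read
$\int_{-\la}^\la$ as the integral over $[-\la,\la)$. That the limit defining $\int f\,dM$
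exists and is unambiguous will be part of the proof.

One lemma contains all we need about integrals with respect to $L$. For a measurable
$g:\bbr\to\bbc$ and a measure $\rho$ on $\bbr^d\setminus\{0\}$, let $\rho_g$ be the image of
$ds\otimes\rho(dx)$ under $(s,x)\mapsto g(s)x$, restricted to $\bbc^d\setminus\{0\}$.

\begin{Lemma}\label{integral}
Assume \eqref{moment} for some $p\in(1,2]$. Then each $g\in L^p\cap L^2$ is $L$-integrable,
and $\int g\,dL$ is infinitely divisible with L\'evy measure $\nu_g$ and characteristic function
\begin{equation}\label{cf}
 \bbE\big[e^{i\langle z,\int g\,dL\rangle}\big]
 =\exp\int_\bbr\psi\big(\ov{g(s)}z\big)\,ds,\qquad z\in\bbc^d.
\end{equation}
If $g_n\to g$ in $L^p$ and in $L^2$, then $\int g_n\,dL\to\int g\,dL$ in probability.
\end{Lemma}

\begin{proof}[\textbf{Proof.}]
Since $v\wedge v^2\le v^p$ for $v\ge0$, we have for all $c\ge0$
\begin{equation}\label{split}
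 \int\big(c\|x\|\wedge c^2\|x\|^2\big)\,\nu(dx)
 \le c^2\int_{\{\|x\|\le1\}}\|x\|^2\,\nu(dx)+c^p\int_{\{\|x\|>1\}}\|x\|^p\,\nu(dx).
\end{equation}
Together with $|e^{iy}-1-iy|\le2(|y|\wedge y^2)$ this gives
$|\psi(z)|\le C(\|z\|^2+\|z\|^p)$. Hence the right-hand side of \eqref{cf} tends to $1$ when
$\|g\|_2+\|g\|_p\to0$. Among functions that satisfy \eqref{cf}, therefore,
\begin{equation}\label{cont}
 \|g\|_2+\|g\|_p\to0\qquad\text{implies}\qquad\int g\,dL\to0\ \text{ in probability}.
\end{equation}

Simple functions satisfy \eqref{cf} by independence. Given $g\in L^p\cap L^2$, choose simple
$g_n\to g$ pointwise with $|g_n|\le|g|$. Applying \eqref{cont} to $\one_B(g_n-g_m)$ shows that
$\int\one_Bg_n\,dL$ is Cauchy in probability, so $g$ is $L$-integrable. Dominated convergence
carries \eqref{cf} over to $g$. Thus \eqref{cont} holds on all of $L^p\cap L^2$, which is the
asserted continuity.

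Finally, inserting \eqref{LK} into \eqref{cf} produces an exponent of the form \eqref{LK}
with $\nu_g$ in place of $\nu$, and $\int(\|y\|\wedge\|y\|^2)\,\nu_g(dy)<\infty$ by
\eqref{split}.
\end{proof}

We can now prove the theorem of Fuchs and Stelzer.

\begin{Theorem}[\cite{FS}, Theorem 3.4]\label{main}
Suppose that the centered L\'evy process $L$ in $\bbr^d$ is regularly varying with index
$\al\in(1,2]$. Then
\[
 M(A):=\frac1{\sqrt{2\pi}}\int_\bbr\wh{\one_A}(s)\,L(ds),\qquad A\in\scre(\bbr),
\]
defines a regularly varying random content with index $\al$. For all $t\in\bbr$ and $\la>0$
the integral
\[
 S_\la(t):=\int_{-\la}^\la\frac{e^{it\mu}-1}{i\mu}\Big(1-\frac{|\mu|}\la\Big)\,M(d\mu)
\]
exists, and $S_\la(t)\to L_t$ in probability as $\la\to\infty$.
\end{Theorem}

\begin{proof}[\textbf{Proof.}]
Theorem \ref{HL}, applied to $L_1$, gives $\nu\in RV(\al,l,\kappa)$ for some $l$ and $\kappa$.
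So \eqref{potter} and Lemma \ref{integral} hold for every $p\in(1,\al)$.

\medskip\noindent
\textbf{Step 1}: \emph{$M$ is a regularly varying random content.}
Fix $p\in(1,\al)$ and $A\neq\emptyset$, and put $g:=(2\pi)^{-1/2}\wh{\one_A}$. By
\eqref{interval}, $g$ is bounded and lies in $L^p\cap L^2$. Hence $M(A)$ exists and has
L\'evy measure $\nu_g$, and $M$ is additive by linearity. Let $\phi$ be a test function on
$\bbc^d$ that vanishes on $\{\|y\|\le\vep\}$. We claim that, as $u\to\infty$,
\begin{align*}
 a(u)\int\phi(y/u)\,\nu_g(dy)
 &=\int_\bbr\Big[a(u)\int\phi\big(g(s)x/u\big)\,\nu(dx)\Big]ds\\
 &\longrightarrow\int_\bbr\int\phi\big(g(s)x\big)\,\kappa(dx)\,ds
 =\int\phi\,d\kappa_g<\infty.
\end{align*}
The bracket converges for each $s$, because $x\mapsto\phi(g(s)x)$ is a test function. It is
zero if $g(s)=0$. Otherwise \eqref{potter} with $c=\vep/\|g\|_\infty$ bounds it, for
$u\ge u_0$, by
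\[
 a(u)\,\nu\big(\|x\|>u\vep/|g(s)|\big)\le C|g(s)|^p .
\]
So the claim follows by dominated convergence. Moreover $\kappa_g\ne0$, since $\kappa\ne0$
and $g$ is continuous with $g(0)>0$. Thus $\nu_g\in RV(\al,l,\kappa_g)$, and by Theorem
\ref{HL} the same holds for the law of $M(A)$.

\medskip\noindent
\textbf{Step 2}: \emph{Every right-continuous $f:\bbr\to\bbc$ with compact support and finite
total variation $V$ is $M$-integrable, and}
\begin{equation}\label{transfer}
 \int f\,dM=\frac1{\sqrt{2\pi}}\int\wh f\,dL .
\end{equation}
Consider the step functions $f_n(\mu):=f(\lfloor n\mu\rfloor/n)$ and the intervals
$I_n(y):=[y,\lceil ny\rceil/n)$. The conditions $\lfloor n\mu\rfloor/n<y\le\mu$ and
$\mu\in I_n(y)$ both say that $y\le\mu$ and that $[y,\mu]$ contains no multiple of $1/n$.
Therefore
\[
 f(\mu)-f_n(\mu)=\int_\bbr\one_{I_n(y)}(\mu)\,df(y),
 \qquad\text{and so}\qquad
 \big|\wh f(s)-\wh{f_n}(s)\big|\le V\Big(\frac1n\wedge\frac2{|s|}\Big)
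\]
by Fubini's theorem and \eqref{interval}. This bound is at most $V$ and tends to zero in
$L^\delta$ for every $\delta>1$. Hence $f$ is $M$-integrable.

For step functions \eqref{transfer} holds by the definition of $M$. If $(f_n)$ is any sequence
as in Definition \ref{defM}, then boundedness gives $\wh{f_n}\to\wh f$ in $L^p\cap L^2$ for
$\max(1,\delta)<p<\al$. By Lemma \ref{integral}, $\int f_n\,dM$ converges in probability to
the right-hand side of \eqref{transfer}.

\medskip\noindent
\textbf{Step 3}: \emph{Evaluation of $S_\la(t)$.}
Let $H$ be the distribution function of the symmetric probability density
\[
 F(x):=\frac1{2\pi}\int_{-1}^1(1-|\mu|)\,e^{ix\mu}\,d\mu=\frac{1-\cos x}{\pi x^2},
\]
and set $r:=H-\one_{(0,\infty)}$. Then $|r(x)|=\int_{|x|}^\infty F(y)\,dy\le1\wedge|x|^{-1}$,
so $r\in L^p$ for all $p>1$. The integrand of $S_\la(t)$ is
\[
 f(\mu)=\Big(1-\frac{|\mu|}\la\Big)^+\int_0^te^{iv\mu}\,dv .
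\]
It is Lipschitz with compact support, so Step 2 applies. By Fubini's theorem,
\begin{align*}
 \frac{\wh f(s)}{\sqrt{2\pi}}
 &=\int_0^t\la F\big(\la(v-s)\big)\,dv=H\big(\la(t-s)\big)-H(-\la s)\\
 &=\big(\one_{\{s<t\}}-\one_{\{s<0\}}\big)+r\big(\la(t-s)\big)-r(-\la s).
\end{align*}
The first term has integral $L_t$ with respect to $L$, whatever the sign of $t$. Hence
\eqref{transfer} becomes
\begin{equation}\label{exact}
 S_\la(t)=L_t+R_\la(t)-R_\la(0),\qquad
 R_\la(t):=\int_\bbr r\big(\la(t-s)\big)\,L(ds).
\end{equation}
Substituting $x=\la(t-s)$ in \eqref{cf}, we find for every $t\in\bbr$
\begin{equation}\label{scaling}
 \bbE\big[e^{i\langle z,R_\la(t)\rangle}\big]=e^{\Psi(z)/\la},\qquad
 \Psi(z):=\int_\bbr\psi\big(r(x)z\big)\,dx .
\end{equation}
This characteristic function tends to $1$ as $\la\to\infty$. So $R_\la(t)$ and $R_\la(0)$ tend
to zero in probability, and \eqref{exact} completes the proof.
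\end{proof}

\begin{Remark}
Only the tails of $M(A)$ require regular variation. The existence of $M$ and Steps 2 and 3
need nothing but \eqref{moment} for some $p\in(1,2]$, if one takes $\delta=p$ in Definition
\ref{defM}. The representation thus holds for every centered L\'evy process that has a finite
moment of some order greater than one.
\end{Remark}

\subsection{Properties of the Remainder}

The identities \eqref{exact} and \eqref{scaling} yield somewhat more than the theorem states.

\begin{Proposition}
Under the assumptions of Theorem \ref{main} the following holds.
\begin{enumerate}[(i)]
\item For each $\vep>0$ there is a constant $C$ such that
 $\bbP(\|S_\la(t)-L_t\|>\vep)\le C/\la$ for all $t\in\bbr$ and $\la>0$.
\item The same is true without the weight $1-|\mu|/\la$. In particular,
 \[
  L_t=\Plim_{\la\to\infty}\int_{-\la}^\la\frac{e^{it\mu}-1}{i\mu}\,M(d\mu),\qquad t\in\bbr.
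 \]
\end{enumerate}
\end{Proposition}

\begin{proof}[\textbf{Proof.}]
(i) The power bound on $\psi$ shows that $\Psi$ is locally bounded, and
$|1-e^{\Psi/\la}|\le|\Psi|/\la$ because $\mathrm{Re}\,\Psi\le0$. For a unit vector
$w\in\bbr^d$ and $\eta>0$, the truncation inequality for characteristic functions gives
\[
 \bbP\big(|\langle w,R_\la(t)\rangle|>\eta\big)
 \le\frac\eta2\int_{-2/\eta}^{2/\eta}\big|1-e^{\Psi(\theta w)/\la}\big|\,d\theta
 \le\frac2\la\sup_{\|z\|\le2/\eta}|\Psi(z)|.
\]
Apply this with $\eta=\vep/(2d)$ to each coordinate of $R_\la(t)$ and $R_\la(0)$, and use
\eqref{exact}.

(ii) Step 2 also covers $f(\mu)=\one_{[-\la,\la)}(\mu)\int_0^te^{iv\mu}\,dv$. The computation
of $\wh f$ in Step 3 now holds with $F(x)=\sin(x)/(\pi x)$ and
$H(x)=\frac12+\int_0^xF(y)\,dy$. By Dirichlet's integral $\int_0^\infty F(y)\,dy=\frac12$ and
an integration by parts, $r=H-\one_{(0,\infty)}$ is again bounded and $O(1/|x|)$. Hence
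\eqref{exact}, \eqref{scaling} and the proof of (i) remain valid.
\end{proof}

\end{document}
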